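# Minimising deterministic Büchi and parity automata is NP-hard to approximate within N^(1−ε), even over two letters

Claude

*Autonomous unpublished manuscript*

## Abstract

Schewe proved that minimising deterministic Büchi, co-Büchi and parity automata is NP-complete. Abu Radi and Ehlers extended this to transition-based acceptance. We show that these problems admit essentially no approximation. For every ε > 0, given an N-state deterministic Büchi automaton over {0,1}, it is NP-hard to tell whether it has an equivalent deterministic Büchi automaton with at most N^ε states, or whether every equivalent one needs at least N^(1−ε) states. In the second case, the lower bound holds even for history-deterministic automata with an arbitrary Muller condition on transitions. The exponent and the alphabet size are optimal.

## 1. Previous work and new results

### 1.1 Previous work

The size of an automaton is its number of states.

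- Schewe [1] proved that exact minimisation is NP-complete for deterministic Büchi, co-Büchi and parity automata with state-based acceptance. He later extended this to history-deterministic (HD) automata [2]. The reduction in [1] uses a growing alphabet, and its automata are within a factor 3/2 of minimal.
- Abu Radi and Ehlers [3] proved NP-completeness with transition-based acceptance, for deterministic Büchi, co-Büchi and parity automata and for HD Büchi and parity automata. Their theorem also concerns exact minimisation, and their reduction uses a growing alphabet.
- Casares [4] proved NP-completeness for transition-based deterministic Rabin automata. His reduction preserves the chromatic number, so it also yields strong inapproximability for Rabin and Streett automata over unbounded alphabets. It does not extend to Büchi or parity automata: he shows that parity minimisation is polynomial for the languages he uses.
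- Casares, Idir, Kuperberg, Mascle and Prakash [5] proved NP-completeness for deterministic and HD generalised Büchi automata.
- In contrast, transition-based HD co-Büchi automata can be minimised in polynomial time (Abu Radi and Kupferman [6]). So can their generalised version [5].

To my knowledge, [1–3] are the strongest previous hardness results for Büchi and parity acceptance. They do not exclude even a polynomial-time 2-approximation.

### 1.2 Definitions

Write [k] = {1,…,k}. Logarithms are to base 2, and graphs are simple and undirected.

Automata have one initial state and are complete. Leaving accepting and rejecting sinks uncounted, as in [1], changes sizes by at most 2 and does not affect our theorems.

A **Muller automaton** has a family 𝓕 of sets of transitions. A run is accepting if the set of transitions it takes infinitely often belongs to 𝓕. All the usual acceptance conditions, on states or on transitions, are special cases on the same state set.

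An automaton is **history-deterministic** if it has a *resolver*. This is a map assigning to each finite word u a run res(u) on u from the initial state, such that:

- res(u) is a prefix of res(uv) for all u and v;
- for every word in the language, the limit of the runs assigned to its prefixes is accepting.

Deterministic automata are HD. A **DBA** is a deterministic Büchi automaton with accepting states. For a language K recognised by a DBA, let

- dba(K) be the least size of a DBA for K;
- hd(K) be the least size of an HD Muller automaton for K.

Then hd(K) ≤ dba(K). A language K is *prefix-independent* if uw ∈ K ⇔ w ∈ K for all finite u and infinite w.

### 1.3 New results

**Theorem 1.** Fix 0 < ε < 1/2. Given an N-state DBA over {0,1} with language K, it is NP-hard to distinguish between

$$\mathrm{dba}(K)\le N^{\varepsilon}\qquad\text{and}\qquad \mathrm{hd}(K)\ge N^{1-\varepsilon}.$$

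This holds under deterministic polynomial-time reductions, and even for prefix-independent K.

**Theorem 2.** Consider any of the following classes of automata over {0,1}, with either state-based or transition-based acceptance:

1. deterministic or HD automata with Büchi, generalised Büchi, parity, Rabin, Streett or Emerson–Lei acceptance;
2. deterministic automata with co-Büchi or generalised co-Büchi acceptance.

For an N-state input in the class, let opt be the least size of an equivalent automaton in the class.

**(a)** For every ε > 0, approximating opt within a factor $N^{1-\varepsilon}$ is NP-hard.

**(b)** Unless P = NP, there are no constants ε > 0 and κ ≥ 1 for which a polynomial-time algorithm always returns an equivalent automaton in the class with at most $N^{1-\varepsilon}\cdot\mathrm{opt}^{\kappa}$ states.

**(c)** There is a constant β > 0 such that, unless NP has quasi-polynomial-time algorithms, no quasi-polynomial-time algorithm approximates opt within $N/2^{(\log N)^{1-\beta}}$.

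Here, approximating within f means computing a number v with opt ≤ v ≤ f·opt.

These results are tight in three respects.

- Returning the input is an N-approximation, so the exponent cannot be improved.
- Over one letter there is only one infinite word, so minimisation is trivial.
- HD co-Büchi automata cannot be added to the list unless P = NP. The algorithm of [6] is exact for transition-based acceptance. It also gives a 2-approximation for state-based acceptance, by recording in the state whether the last transition was rejecting.

### 1.4 The external result used

Theorems 1 and 2 rely only on the following results of Zuckerman [7], which derandomise work of Feige and Kilian and of Khot. Here χ(G) is the chromatic number of an n-vertex graph G. We state the first result in its standard gap form.

**(Z1)** For every 0 < δ < 1/2, it is NP-hard to distinguish $\chi(G)\le n^{\delta}$ from $\chi(G)\ge n^{1-\delta}$.

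**(Z2)** There is 0 < γ < 1 such that, unless NP has quasi-polynomial-time algorithms, no quasi-polynomial-time algorithm approximates χ(G) within $n/2^{(\log n)^{1-\gamma}}$.

### 1.5 Idea of the proof

Words consist of blocks. Each block gives a table of k graph vertices, then an index into that table, and then a list of vertices. The position of the selected table entry in the list prescribes the index of the next block. Our language says that this format or this prescription is violated infinitely often.

An automaton that knows the next index needs to store only one table entry. After a violation, it must recover the index, and for this it needs information about nearly the whole table. The colours of the entries under any proper colouring suffice, although the language does not depend on the colouring. If every large set of vertices contains a k-clique, no substantial compression of the table suffices.

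Several ingredients have precedents. Delayed consistency checks and auxiliary states for resynchronisation appear in [3]. Placing the index after the table is the index problem of one-way communication complexity. Chalermsook, Laekhanukit and Nanongkai [8] applied graph products before a reduction to get tight hardness for the minimum consistent DFA problem, following the inapproximability result of Pitt and Warmuth [9]. In that problem, the automaton may behave arbitrarily outside a sample, whereas here the language must be preserved exactly.

## 2. The language

Fix an integer k ≥ 4 and a graph H with vertex set X, where M = |X| ≥ 8k². We first work over the alphabet

$$\Gamma=X\ \sqcup\ [k]\ \sqcup\ \{\#,\diamond\}.$$

The letter ⋄ serves only to complete the binary code below.

A **block** is a word

$$\#\;x_1\cdots x_k\;\,i\;\,y_1\cdots y_k\qquad (x_l,y_l\in X,\ i\in[k]).$$

Its **source** is i. It is **valid with target j** ∈ [k] if

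$$y_j=x_i\quad\text{and}\quad y_l\text{ is adjacent to }x_i\text{ for every }l<j.$$

Since H has no loops, j is then the first position of $x_i$ in $y_1\cdots y_k$. So the target of a valid block is unique.

A **chain** is an infinite concatenation $B_1B_2\cdots$ of valid blocks in which the target of $B_m$ equals the source of $B_{m+1}$ for every m. Define

$$K_0=\{w\in\Gamma^\omega:\text{no suffix of }w\text{ is a chain}\}.$$

Every suffix of a chain has a suffix that is a chain. Hence $K_0$ is prefix-independent.

**Binary encoding.** Put g = M + k + 1 and enumerate Γ as $a_0,\dots,a_g$, with $a_g=\diamond$. Define a morphism h by

$$h(a_l)=0^l1\quad(0\le l<g),\qquad h(\diamond)=0^g.$$

Every infinite binary word factors uniquely into these codewords. Thus h is a bijection from $\Gamma^\omega$ to $\{0,1\}^\omega$. Let

$$K(H,k)=h(K_0).$$

This language is also prefix-independent. If a binary word w contains a 1, then a codeword ends at that 1 in the factorisations of both w and uw, so their decodings share a suffix. If $w=0^\omega$, both decodings end in $\diamond^\omega$.

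## 3. Colourings give small automata

**Lemma 3.** From a proper colouring c : X → [C] of H with C ≤ M, one can construct a DBA for K(H,k) whose size lies between $C^k$ and $M^3C^k$. The construction takes time polynomial in $MC^k$.

**Proof.** We first construct a DBA over Γ. Its non-accepting states, called *checker states*, are:

- $e_i$, for i ∈ [k];
- T(i,p,z), for i ∈ [k], 0 ≤ p ≤ k and z ∈ X ∪ {⊥};
- S(p,x), for 0 ≤ p < k and x ∈ X;
- R(p,j), for 1 ≤ p < k and j ∈ [k].

We use R(k,j) as another name for $e_j$. The accepting states are:

- *wait*, which is the initial state;
- T′(s), for each word s over [C] of length at most k;
- S′(p,a), for 0 ≤ p < k and a ∈ [C].

The transitions are listed below, with x and y ranging over X. **Every unlisted transition goes to *wait*.**

| State | Letter | Condition | Next state |
|---|---|---|---|
| $e_i$ | # | | T(i,0,⊥) |
| T(i,p,z) | x | p+1 = i | T(i,p+1,x) |
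| T(i,p,z) | x | p < k and p+1 ≠ i | T(i,p+1,z) |
| T(i,k,x) | i | | S(0,x) |
| S(p,x) | y | y = x | R(p+1,p+1) |
| S(p,x) | y | y adjacent to x, and p+1 < k | S(p+1,x) |
| R(p,j) | y | p < k | R(p+1,j) |
| *wait* | # | | T′(empty word) |
| T′(s) | x | s has length < k | T′(s·c(x)) |
| T′(s) | i ∈ [k] | s has length k | S′(0,$s_i$) |
| S′(p,a) | y | c(y) = a | R(p+1,p+1) |
| S′(p,a) | y | c(y) ≠ a and p+1 < k | S′(p+1,a) |

*A rejected word has a chain as a suffix.* A rejecting run eventually stays in checker states. By the first seven rows, it then visits $\{e_1,\dots,e_k\}$ once every 2k+2 letters. Between consecutive such visits, at $e_i$ and $e_j$, it reads a valid block with source i and target j. These blocks form a chain.

*A word with a chain as a suffix is rejected.* Let B be a valid block with source i and target j. Reading B has the following effects.

1. From $e_i$, it leads to $e_j$ through checker states only.
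2. From *wait*, it leads to $e_j$. Indeed, after the index letter the state is $S'(0,c(x_i))$. For l < j, the vertex $y_l$ is adjacent to $x_i$ and so has a different colour. The first colour match is therefore at $y_j=x_i$.
3. From any other state, it leads to *wait*. From $e_{i'}$ with i′ ≠ i, the run enters *wait* at the index letter. From the remaining states, it enters *wait* at the initial #. It then stays there, because B contains no further #.

Suppose a chain $B_1B_2\cdots$ is read from an arbitrary state, and let $i_m$ be the source of $B_m$. After $B_1$, the state is *wait* or $e_{i_2}$. In either case, the state after $B_2$ is $e_{i_3}$. From then on, only checker states occur.

The automaton therefore recognises $K_0$.

*Size.* There are between $C^k$ and $(k+1)C^k$ states T′(s). The number of other states is at most

$$k+k(k+1)(M+1)+kM+k^2+1+kC\le 3k^2M.$$

So the total is at most $4k^2MC^k$.

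*Passing to two letters.* Let τ be the transition function above. Use states (q,l) with 0 ≤ l < g, starting in (*wait*,0).

- On 1, move from (q,l) to $(\tau(q,a_l),0)$.
- On 0, move to (q,l+1) if l < g−1, and to $(\tau(q,\diamond),0)$ otherwise.

The accepting states are the pairs (q,0) with q accepting. This DBA recognises $h(K_0)$. Since g ≤ 2M, it has at most $8k^2M^2C^k\le M^3C^k$ states. ∎

## 4. A lower bound for all HD Muller automata

**Lemma 4.** Let Y ⊆ X be nonempty and let b ≥ 1. Suppose that every subset of Y with more than b elements contains a k-clique of H. Then

$$\mathrm{hd}(K(H,k))\ \ge\ (|Y|/b)^{k-1}.$$

**Proof.** Suppose that an HD Muller automaton with resolver res recognises K(H,k) and has $s<(|Y|/b)^{k-1}$ states. Throughout this proof, a path or run on a word over Γ means a path or run on its binary encoding.

We construct two runs that take the same transitions infinitely often. The first is accepting, and the second reads a chain.

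**Step 1: interchangeable paths.** Fix u ∈ Γ* and a forbidden index f ∈ [k]. For each $t\in Y^k$, write

$$\mathrm{res}(u\,\#\,t)=\mathrm{res}(u)\,\pi_t.$$

All the paths $\pi_t$ start in the same state. By the pigeonhole principle, there is a set $P\subseteq Y^k$ such that the paths $\pi_t$ with t ∈ P also end in the same state, and

$$|P|\ge |Y|^k/s>|Y|\,b^{k-1}.$$

Let $P_i=\{t_i:t\in P\}$. Since $|P|\le\prod_i|P_i|$ and each $|P_i|\le|Y|$, at least two indices i satisfy $|P_i|>b$. Choose one with i ≠ f.

The set $P_i$ contains a clique $y_1,\dots,y_k$. For each j ∈ [k], choose $t^j\in P$ whose i-th entry is $y_j$. Put $\pi^j=\pi_{t^j}$ and $\mathbf y=y_1\cdots y_k$. Call

$$\Lambda=(i,\ \mathbf y,\ t^1,\dots,t^k,\ \pi^1,\dots,\pi^k)$$

a *gadget for* (u,f). It has the following properties.

- **(G1)** i ≠ f.
- **(G2)** For every j, $\mathrm{res}(u\#t^j)=\mathrm{res}(u)\pi^j$. The paths $\pi^1,\dots,\pi^k$ have a common start state and a common end state.
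- **(G3)** For every j, the block $\#\,t^j\,i\,\mathbf y$ is valid with source i and target j.

The paths in a gadget have bounded length. Hence only finitely many different gadgets arise, over all choices of u and f.

**Step 2: an accepting run.** Let $u_0$ be the empty word and let $j_0=1$. In round m = 1, 2, …, do the following.

1. Choose a gadget $\Lambda_m$ for $(u_{m-1},j_{m-1})$. Denote its components by $i_m$, $\mathbf y_m$, $t_m^j$ and $\pi_m^j$.
2. If this gadget has not occurred before, set $j_m=1$. Otherwise, let m′ < m be the latest round with $\Lambda_{m'}=\Lambda_m$, and set
$$j_m=i_{m'+1}.$$
This index is already defined, because m′+1 ≤ m.
3. Put $B_m=\#\,t_m^{j_m}\,i_m\,\mathbf y_m$ and $u_m=u_{m-1}B_m$.

Let $w=B_1B_2\cdots$. By (G3), the target of $B_m$ is $j_m$. By (G1), the source $i_{m+1}$ of $B_{m+1}$ differs from $j_m$. A chain starts with #, so a suffix of w that is a chain would have to start at a block boundary. Therefore no suffix of w is a chain, and $w\in K_0$.

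The resolver's run on w is thus accepting. By (G2), it has the form

$$\rho=\pi_1^{j_1}\sigma_1\ \pi_2^{j_2}\sigma_2\ \pi_3^{j_3}\sigma_3\cdots,$$

where $\sigma_m$ is a path on $i_m\mathbf y_m$.

**Step 3: a run on a chain.** By (G2),

$$\rho'=\pi_1^{i_2}\sigma_1\ \pi_2^{i_3}\sigma_2\ \pi_3^{i_4}\sigma_3\cdots$$

is also a run from the initial state. It need not follow the resolver. By (G3), the m-th block it reads is valid with source $i_m$ and target $i_{m+1}$. So ρ′ reads a chain. Chains lie outside the language, so ρ′ is rejecting.

**Step 4: comparing the runs.** The segments $\sigma_m$ are the same in both runs. There are finitely many gadgets, so those that occur finitely often account for only finitely many rounds.

Consider a gadget that occurs infinitely often, in rounds $m_1<m_2<\cdots$. In these rounds, ρ′ uses the gadget's paths with superscripts

$$i_{m_1+1},\ i_{m_2+1},\ i_{m_3+1},\ \dots$$

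By the rule in Step 2, ρ uses the paths with superscripts

$$1,\ i_{m_1+1},\ i_{m_2+1},\ \dots$$

So the two runs use the same paths of this gadget infinitely often.

There are finitely many gadgets, each with k finite paths. It follows that ρ and ρ′ take exactly the same transitions infinitely often. A Muller condition cannot accept one and reject the other, which is a contradiction. ∎

## 5. Graphs in which every large set contains a clique

For a graph G with vertex set V, the **OR-power** $G^r$ has vertex set $V^r$. Two tuples are adjacent if they are adjacent in G in at least one coordinate. The graph $G^0$ has a single vertex. Colouring each coordinate separately gives $\chi(G^r)\le\chi(G)^r$.

The next proof is an induction in the style of the Sauer–Shelah lemma.

**Lemma 5.** Let G have n vertices, let U ⊆ V, and let α ≥ 1. Suppose every independent subset of U has at most α elements. For all integers r, d ≥ 0, if $F\subseteq U^r$ contains no clique of $G^r$ of size $2^d$, then

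$$|F|\le(2\alpha)^r n^d.$$

**Proof.** We use induction on r, for all d simultaneously. If d = 0, then F is empty. If r = 0, then |F| ≤ 1.

Let r, d ≥ 1. For v ∈ U, put $F_v=\{z\in U^{r-1}:(v,z)\in F\}$. No $F_v$ contains a clique of size $2^d$. Call v *heavy* if $F_v$ contains a clique of size $2^{d-1}$.

Suppose two heavy vertices v and v′ were adjacent, with corresponding cliques Z and Z′. Then $(\{v\}\times Z)\cup(\{v'\}\times Z')$ would be a clique of size $2^d$ in F. So the heavy vertices are independent, and there are at most α of them.

Apply the induction hypothesis with d to the heavy vertices and with d−1 to the others. This gives

$$|F|\le\alpha(2\alpha)^{r-1}n^d+n(2\alpha)^{r-1}n^{d-1}\le(2\alpha)^rn^d.\qquad∎$$

**Lemma 6.** Let G have n vertices and let λ ≥ 1. If χ(G) ≥ n/λ, there is a set U ⊆ V with |U| ≥ n/(2λ) whose independent subsets all have at most 2λ elements.

**Proof.** Repeatedly delete an independent set with more than 2λ elements, until none exists. Let U be the set of remaining vertices. At most n/(2λ) sets were deleted. Give each deleted set one colour, and give each vertex of U its own colour. Then n/λ ≤ χ(G) ≤ n/(2λ) + |U|. ∎

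## 6. The reduction

**Proposition 7.** Let G be a graph with n ≥ 4 vertices, let d ≥ 2 be an integer, and put $k=2^d$. In time $n^{O(k^2)}$, one can construct a DBA over {0,1} with a prefix-independent language K and with N states, where

$$n^{k^2}\le N\le n^{k^2+3k}.$$

Moreover, for every λ ≥ 1, setting

$$\eta=\frac{d+4}{k}+\frac{\log(8\lambda^2)}{\log n},$$

we have:

1. if χ(G) ≤ λ, then $\mathrm{dba}(K)\le N^{\eta}$;
2. if χ(G) ≥ n/λ, then $\mathrm{hd}(K)\ge N^{1-\eta}$.

**Proof.** Take $H=G^k$ and K = K(H,k). Then $M=n^k\ge4^k\ge8k^2$, as Section 2 requires.

Apply Lemma 3 to the colouring that gives every vertex of H its own colour. This constructs a DBA with $M^k\le N\le M^{k+3}$ within the stated time. Put

$$D=n^{(d+4)k}(8\lambda^2)^{k^2}=n^{\eta k^2}\le N^\eta.$$

*Case 1.* If χ(G) ≤ λ, then $\chi(H)\le\lambda^k$. Lemma 3, applied to an optimal colouring of H, gives

$$\mathrm{dba}(K)\le n^{3k}\lambda^{k^2}\le D\le N^\eta.$$

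*Case 2.* If χ(G) ≥ n/λ, take U from Lemma 6 and set

$$Y=U^k,\qquad b=(4\lambda)^kn^d.$$

By Lemma 5 with α = 2λ and r = k, every subset of Y with more than b elements contains a clique of size $2^d=k$. Also,

$$\frac{|Y|}{b}\ge\frac{n^{k-d}}{(8\lambda^2)^k}.$$

Lemma 4 now gives

$$\mathrm{hd}(K)\ \ge\ \frac{n^{(k-d)(k-1)}}{(8\lambda^2)^{k(k-1)}}\ \ge\ \frac{n^{k^2-(d+1)k}}{(8\lambda^2)^{k^2}}\ =\ \frac{n^{k^2+3k}}{D}\ \ge\ N^{1-\eta}.\qquad∎$$

In the remaining proofs, we assume that n exceeds a suitable constant. Smaller graphs are handled by exhaustive search.

### Proof of Theorem 1

Choose a constant d ≥ 2 with $(d+4)/2^d\le\varepsilon/2$. Apply (Z1) with δ = ε/8, and put $\lambda=n^{\delta}$. For large n,

$$\eta\le\frac\varepsilon2+\frac\varepsilon4+\frac3{\log n}\le\varepsilon.$$

Since k is constant, the construction of Proposition 7 runs in polynomial time. It maps the two cases of (Z1) to the two cases of Theorem 1. ∎

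### Proof of Theorem 2

Let A be a DBA with language K.

For a class in item 1, regard A as a member of that class. For a class in item 2, regard A as a co-Büchi automaton for the complement of K. Complementing the acceptance condition of a deterministic automaton complements its language and preserves its size. In both cases, therefore,

$$\mathrm{hd}(K)\le\mathrm{opt}\le\mathrm{dba}(K).\tag{1}$$

**(a) and (b).** Given ε and κ, choose 0 < δ < 1/2 with (κ+1)δ < ε. Suppose we can compute a number v with

$$\mathrm{opt}\le v\le N^{1-\varepsilon}\,\mathrm{opt}^\kappa.$$

Apply Theorem 1 with δ in place of ε. By (1), its first case gives $v\le N^{1-\varepsilon+\kappa\delta}<N^{1-\delta}$. Its second case gives $v\ge N^{1-\delta}$. Hence computing such a v is NP-hard.

Taking κ = 1 proves (a). Taking v to be the size of the returned automaton proves (b).

**(c).** Take γ from (Z2) and put β = γ/4. Given G, apply Proposition 7 with

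$$d=\lceil\log\log n\rceil,\qquad\lambda=2^{(\log n)^{1-\gamma}}.$$

Then k = Θ(log n) and log N = Θ((log n)³), so the construction takes quasi-polynomial time. Furthermore,

$$\eta=O\big((\log n)^{-\gamma}\big)=O\big((\log N)^{-\gamma/3}\big).$$

For large n, it follows that $2\eta\log N<(\log N)^{1-\beta}$. Equivalently,

$$N/2^{(\log N)^{1-\beta}}<N^{1-2\eta}.$$

Suppose a quasi-polynomial-time algorithm approximates opt within the factor on the left, and let v be its output. By (1) and Proposition 7:

- χ(G) ≤ λ implies $v<N^{1-\eta}$;
- χ(G) ≥ n/λ implies $v\ge N^{1-\eta}$.

If $v<N^{1-\eta}$, then 1 ≤ χ(G) < n/λ, and we output n/λ. Otherwise λ < χ(G) ≤ n, and we output n. In both cases, we have approximated χ(G) within n/λ, in time quasi-polynomial in n. By (Z2), NP then has quasi-polynomial-time algorithms. ∎

## References

[1] S. Schewe. Beyond hyper-minimisation—minimising DBAs and DPAs is NP-complete. FSTTCS 2010. Extended version: arXiv:1007.1333.

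[2] S. Schewe. Minimising good-for-games automata is NP-complete. FSTTCS 2020. arXiv:2003.11979.

[3] B. Abu Radi and R. Ehlers. Characterizing the polynomial-time minimizable ω-automata. arXiv:2504.20553, 2025.

[4] A. Casares. On the minimisation of transition-based Rabin automata and the chromatic memory requirements of Muller conditions. CSL 2022. arXiv:2105.12009.

[5] A. Casares, O. Idir, D. Kuperberg, C. Mascle and K. Prakash. On the minimisation of deterministic and history-deterministic generalised (co)Büchi automata. CSL 2025. arXiv:2407.18090.

[6] B. Abu Radi and O. Kupferman. Minimization and canonization of GFG transition-based automata. *Logical Methods in Computer Science* 18(3), 2022.

[7] D. Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. *Theory of Computing* 3(6):103–128, 2007.

[8] P. Chalermsook, B. Laekhanukit and D. Nanongkai. Pre-reduction graph products: hardnesses of properly learning DFAs and approximating EDP on DAGs. FOCS 2014. arXiv:1408.0828.

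[9] L. Pitt and M. K. Warmuth. The minimum consistent DFA problem cannot be approximated within any polynomial. *Journal of the ACM* 40(1):95–142, 1993.
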